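\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Hess}{\nabla^2}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title[A short proof of scalar-flatness]{A Short Proof of Scalar-Flatness for Finite-Energy Critical Metrics of the $L^2$-Scalar Curvature Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complete critical metric of the functional
$$
        \mathcal S^2(g)=\int_M R_g^2\,dV_g
$$
in dimension $n\ge5$ is scalar-flat if its energy is finite. This is due to Catino, Mastrolia and Monticelli for $n\ge10$ and to Zhang for $5\le n\le9$. Their proofs, and a more recent unified one, rest on a pointwise gradient estimate for the scalar curvature. We give a proof for all $n\ge5$ that needs no such estimate. After the standard reduction to negative scalar curvature, it consists of Bochner's formula and one integration by parts.
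\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $(M^n,g)$ be a smooth Riemannian manifold without boundary, with scalar curvature $R$. The metric is called \emph{critical} for the energy
$$
        \mathcal S^2(g)=\int_M R^2\,dV
$$
if the first variation vanishes in every compactly supported direction. By \cite[Proposition~4.66]{Besse}, this amounts to the following equation and its trace:
\begin{align}
        R\Ric-\Hess R&=\frac{3}{4(n-1)}R^2g, \label{EL1}\\
        \Delta R&=\frac{n-4}{4(n-1)}R^2. \label{EL2}
\end{align}

Scalar-flat metrics solve this system, and one asks when they are the only complete solutions. Catino \cite{Catino2014} excluded positive scalar curvature for $n\ne4$. For $n\ge5$, Catino--Mastrolia--Monticelli \cite[Theorem~1.5]{CMM2023} obtained scalar-flatness when the energy is finite and $R$ is bounded below. In \cite{CMM2026} they conjectured that the lower bound is superfluous, and proved this for $n\ge10$. Zhang \cite[Theorem~1.1]{Zhang} then proved the conjecture for $5\le n\le9$.

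Both \cite{CMM2026} and \cite{Zhang} reduce to the case $u=-R>0$ and pass to a conformal quasi-Einstein metric. They prove that the new metric is complete by studying the second variation along a limiting geodesic. From its geometry they deduce the pointwise estimate
\begin{equation}\label{pointwise}
        |\nabla u|^2\le Cu^3 .
\end{equation}
This limits the decay of $u$, and a cutoff argument for \eqref{EL2} then gives a contradiction.

The work closest to ours is the recent preprint \cite{CMMnew}, which avoids the conformal change. Its Theorem~1.3 gives scalar-flatness for all $n\ge5$ when $R\in L^p$ for some $0<p\le P_n$, with an explicit $P_n>2$. As outlined in \cite[Section~1]{CMMnew}, the proof first bounds $|\nabla u^{-1/2}|$, which is \eqref{pointwise} again, by a Bochner argument for the finite measure $u^p\,dV$. It then sharpens the constant, and concludes with a cutoff argument for \eqref{EL2}.

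\subsection{Main result}

We give a direct proof of the finite-energy theorem. The range $5\le n\le9$ is the main theorem of \cite{Zhang}, and the argument is the same in every dimension.

\begin{theorem}[\cite{CMM2026,Zhang}]\label{thm:main}
Let $n\ge5$, and let $(M^n,g)$ be complete and critical for $\mathcal S^2$. If $\int_MR^2\,dV<\infty$, then $R\equiv0$, and so $g$ is a global minimizer of $\mathcal S^2$.
\end{theorem}

Apart from elementary integration theory, the proof uses only Bochner's formula, the strong maximum principle, and the compactness of closed balls.

\subsection{Idea of the proof}

When $u=-R>0$, we show that concentric geodesic balls satisfy
\begin{equation}\label{intro-key}
        \int_{B_s\cap\{u\ge s^{-2}\}}u^2\,dV
        \le C\int_{B_{2s}}\min\{u^2,s^{-4}\}\,dV
\end{equation}
with an absolute constant $C$. As $s\to\infty$, the left side tends to the energy. If the energy is finite, the right side tends to zero, which is absurd.

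To prove \eqref{intro-key}, we consider
$$
        F=\frac12|\nabla\log u|^2-\frac{4(n-1)}{n-4}\,u .
$$
Its Laplacian is positive and dominates $u^2$, but we have no control on the volume of $M$ with which to exploit this. The measure $u^2\,dV$ is finite, and the corresponding weighted Laplacian of $F$ has the same lower bound, up to an error that is harmless where $u$ is small. We therefore integrate against the truncated weight $\min\{u^2,s^{-4}\}$, which uses the first bound where $u$ is large and the second where $u$ is small.

The reduction to $R<0$ is taken from \cite{CMM2023}. Applying Bochner's formula to a logarithm is classical \cite{ChengYau}, and $\log|R|$ is used for this problem in \cite{Catino2014,CMM2023}. Testing Bochner's formula with a cutoff times a power of the solution is the method of Gidas--Spruck \cite{GidasSpruck}. A Bochner argument in the original metric, with a finite measure built from $u$, already appears in \cite{CMMnew}.

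What we add is the pairing of $F$ with a weight truncated at the scale of the cutoff. Even for $p=2$, where the sharp constant is not needed, the earlier arguments have two stages: a proof of \eqref{pointwise}, and a separate argument deriving the contradiction from it. Here a single integration by parts replaces both, and no pointwise bound on $u$ or $\nabla u$ is needed.

\subsection{Organization}

Section~\ref{sec:reduction} contains the sign reduction and the Bochner computation. We prove \eqref{intro-key} in Section~\ref{sec:estimate} and Theorem~\ref{thm:main} in Section~\ref{sec:proofmain}.

\section{Reduction to a pair of differential inequalities}\label{sec:reduction}

From now on $(M^n,g)$ is complete and critical, with $n\ge5$. We may treat each component separately, so we take $M$ connected; it may be compact. Integrals are with respect to $dV$. Put
$$
        \kappa=\frac{4(n-1)}{n-4}\in(4,16],
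$$
so that \eqref{EL2} reads $\kappa\Delta R=R^2$. Fix $o\in M$. For $s>0$ write $B_s=B_s(o)$ and
$$
        \eta=\eta_s=\min\bigl\{1,\,(2-d(o,\cdot)/s)_+\bigr\}.
$$
This Lipschitz function equals $1$ on $B_s$, vanishes outside $B_{2s}$, and satisfies $|\nabla\eta|\le1/s$ almost everywhere. Its support is compact because $g$ is complete.

The first lemma is the case $q=2$ of \cite[Lemma~5.1 and Corollary~5.2]{CMM2023}. We include its proof, which is the cutoff argument for subharmonic functions familiar from \cite{Yau1976}.

\begin{lemma}[Sign of the scalar curvature]\label{lem:sign}
If $R\in L^2(M)$, then either $R\equiv0$ or $R<0$ everywhere.
\end{lemma}

\begin{proof}
Let $R_+=\max\{R,0\}$. Testing \eqref{EL2} with $\eta^2R_+$ gives
$$
        \frac1\kappa\int_M\eta^2R_+^3
        =-\int_M\eta^2|\nabla R_+|^2-2\int_M\eta R_+\ip{\nabla\eta}{\nabla R_+}
        \le\int_MR_+^2|\nabla\eta|^2
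        \le\frac1{s^2}\int_MR^2 .
$$
Letting $s\to\infty$, we find $R\le0$. Since $R$ is subharmonic, the strong maximum principle shows that it vanishes identically if it vanishes at one point.
\end{proof}

When $R<0$, we set
$$
        u=-R,\qquad f=\log u,\qquad
        F=\frac12|\nabla f|^2-\kappa u,\qquad
        N=\bigl(|\Hess f|^2+|\nabla f|^4+u^2\bigr)^{1/4}.
$$
Thus each of $|\Hess f|$, $|\nabla f|^2$ and $u$ is at most $N^2$.

\begin{lemma}[Bochner inequalities]\label{lem:bochner}
If $R<0$, then $|\nabla F|\le17N^3$, and
\begin{align}
        \Delta F&\ge\tfrac38N^4, \label{B1}\\
        \Delta F+2\ip{\nabla f}{\nabla F}&\ge\tfrac38N^4-32uN^2. \label{B2}
\end{align}
\end{lemma}

\begin{proof}
Since $du=u\,df$, we have
\begin{equation}\label{dF}
        dF=\Hess f(\nabla f,\cdot)-\kappa u\,df ,
\end{equation}
so $|\nabla F|\le(1+\kappa)N^3\le17N^3$. In terms of $f$, equations \eqref{EL1}--\eqref{EL2} are
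$$
        \Ric=\Hess f+df\otimes df-\frac{3}{4(n-1)}\,u\,g,
        \qquad
        \Delta f=-|\nabla f|^2-\frac{n-4}{4(n-1)}\,u .
$$
Writing $T=\Hess f(\nabla f,\nabla f)$, we get
$$
        \Ric(\nabla f,\nabla f)=T+|\nabla f|^4-\frac{3}{4(n-1)}u|\nabla f|^2,
        \qquad
        \ip{\nabla f}{\nabla\Delta f}=-2T-\frac{n-4}{4(n-1)}u|\nabla f|^2 .
$$
Insert these in Bochner's formula
$$
        \tfrac12\Delta|\nabla f|^2=|\Hess f|^2+\Ric(\nabla f,\nabla f)+\ip{\nabla f}{\nabla\Delta f},
$$
and add $-\kappa\Delta u=u^2$. This gives the first identity below, and the second then follows from \eqref{dF}:
\begin{align*}
        \Delta F&=N^4-T-\tfrac14u|\nabla f|^2,\\
        \Delta F+2\ip{\nabla f}{\nabla F}&=N^4+T-\tfrac14u|\nabla f|^2-2\kappa u|\nabla f|^2 .
\end{align*}
It remains to note that $2\kappa u|\nabla f|^2\le32uN^2$ and
\[
        |T|+\tfrac14u|\nabla f|^2
        \le\tfrac12\bigl(|\Hess f|^2+|\nabla f|^4\bigr)+\tfrac18\bigl(u^2+|\nabla f|^4\bigr)
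        \le\tfrac58N^4 . \qedhere
\]
\end{proof}

\section{A truncated energy estimate}\label{sec:estimate}

The next estimate requires no integrability hypothesis.

\begin{proposition}\label{prop:key}
There is an absolute constant $C$ such that, if $u=-R>0$ on $M$, then for every $s>0$,
\begin{equation}\label{key}
        \int_{B_s\cap\{u\ge s^{-2}\}}u^2
        \le C\int_{B_{2s}}\min\{u^2,s^{-4}\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $v=\min\{u,s^{-2}\}$, and let $\chi$ be the indicator function of $\{u<s^{-2}\}$. Then $v$ is locally Lipschitz, with $\nabla v=\chi v\nabla f$ almost everywhere. Using \eqref{B1} where $\chi=0$ and \eqref{B2} where $\chi=1$, we have on all of $M$
$$
        \Delta F+2\chi\ip{\nabla f}{\nabla F}\ge\tfrac38N^4-32s^{-2}N^2 .
$$
The vector field $\eta^4v^2\nabla F$ is Lipschitz with compact support, so its divergence integrates to zero. Since $|\nabla F|\le17N^3$, $|\nabla\eta|\le1/s$ and $\eta^4\le\eta^2$, it follows that
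\begin{align*}
        0&=\int_{B_{2s}}v^2\Bigl[\eta^4\bigl(\Delta F+2\chi\ip{\nabla f}{\nabla F}\bigr)
              +4\eta^3\ip{\nabla\eta}{\nabla F}\Bigr]\\
         &\ge s^{-4}\int_{B_{2s}}v^2\Bigl[\tfrac38t^4-32t^2-68t^3\Bigr],
         \qquad\text{where }t=s\eta N .
\end{align*}
The polynomial $\frac18t^4-32t^2-68t^3$ is bounded below on $\mathbb R$, so the last bracket is at least $\frac14(t^4-C)$ for an absolute constant $C$. Hence
$$
        \int_{B_{2s}}v^2t^4\le C\int_{B_{2s}}v^2 .
$$
On $B_s\cap\{u\ge s^{-2}\}$ we have $\eta=1$ and $v=s^{-2}$, so $v^2t^4=N^4\ge u^2$ there. This proves \eqref{key}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $R\not\equiv0$. Then $u=-R>0$ by Lemma~\ref{lem:sign}, and we let $s\to\infty$ in \eqref{key}. The sets $B_s\cap\{u\ge s^{-2}\}$ increase to $M$, so the left side tends to $\int_Mu^2>0$. The integrand on the right tends to zero pointwise and is bounded by $u^2\in L^1(M)$, so the right side tends to zero by dominated convergence. This contradiction shows that $R\equiv0$. As $\mathcal S^2$ is nonnegative and $\mathcal S^2(g)=0$, the metric $g$ is a global minimizer.
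\end{proof}

\begin{remark}
Complete critical metrics with $R<0$ exist in every dimension $n\ge5$ \cite[Theorem~1.4]{CMMnew}, and Proposition~\ref{prop:key} applies to all of them. Their energy is infinite by Theorem~\ref{thm:main}, while the right side of \eqref{key} is at most $Cs^{-4}\Vol(B_{2s})$. Every such metric therefore satisfies $s^{-4}\Vol(B_s)\to\infty$. On the other hand, our argument is adapted to finite energy, and does not give the range $2<p\le P_n$ of \cite[Theorem~1.3]{CMMnew}.
\end{remark}

\end{document}
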